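# The largest induced subgraph of a random graph with a hereditary property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal P$ be a hereditary graph property with colouring number $r$, and fix $p\in(0,1)$. We prove that the largest order of an induced subgraph of $G(n,p)$ in $\mathcal P$ is concentrated on $r+1$ consecutive values, and on a single value for almost all $n$. The number $r+1$ is optimal for every $r$ and $p$. This answers a question of Bohman, Michelen and Mubayi, who treated the exclusion of a colour-critical graph at $p=1/2$. We also extend their exact description of the largest $K_{r+1}$-free set from $p=1/2$ to every $p$ outside a discrete set, with a polynomially small error probability.

## 1. Introduction

Throughout, $p\in(0,1)$ is fixed, $q=1-p$, $G=G(n,p)$ has vertex set $[n]$, $L=\log n$, and $n$ is large.

A *hereditary property* $\mathcal P$ is a class of graphs closed under isomorphism and under taking induced subgraphs. We assume that $\mathcal P$ contains arbitrarily large graphs and omits some graph, as the other cases are trivial. A *$\mathcal P$-set* is a set $S$ with $G[S]\in\mathcal P$, and $\alpha_{\mathcal P}(G)$ is the largest size of a $\mathcal P$-set. For $K_{r+1}$-free graphs we write $\alpha_{r+1}(G)$.

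The *colouring number* of $\mathcal P$ is the largest $r$ such that, for some $0\le s\le r$, $\mathcal P$ contains every graph that can be partitioned into $s$ cliques and $r-s$ independent sets. For the class of $F$-free graphs it is $\chi(F)-1$.

### Previous results

- The independence number of $G$ is concentrated on two values (Bollobás and Erdős [6], Matula [11]).

- For a general hereditary property, Bollobás and Thomason [7] determined $\alpha_{\mathcal P}(G)$ up to $o(\log n)$.

- Bohman, Michelen and Mubayi [5] studied $p=1/2$. Let $Z_i$ count the $(k+1)$-sets that span exactly $i$ edges, where $k=2\log_2n+O(\log\log n)$. For $1\le j\le r$, put $\mu_j=\lfloor r/j\rfloor-1$ and $\xi_j=j(\mu_j+2)-r$. Their main theorem, which allows $r$ to grow slowly, is
$$\big|\mathbb P(\alpha_{r+1}(G)\ge rk+j)-\mathbb P(Z_{\mu_j}\ge\xi_j)\big|\le(\log n)^{-1/2}.\tag{1}$$
They also proved concentration on $r+1$ values for $F$-free sets, when $F$ is colour-critical and $\chi(F)=r+1$.

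- Akhmejanova and Kozhevnikov [1] proved two-point concentration for classes in which every large $m$-vertex member has a vertex of degree $o(m)$ whose deletion stays in the class. The hereditary classes of this kind are those whose members have $o(m^2)$ edges.

Two problems are posed in [5]. The first asks whether every monotone or hereditary property gives concentration on an interval of bounded length. The second asks how $\alpha_{r+1}$ behaves when $p\ne1/2$.

### New results

**Theorem 1.** *Let $\mathcal P$ be a hereditary property with colouring number $r$, and let $X_n=\alpha_{\mathcal P}(G(n,p))$.*

*(a) There are $\delta>0$ and integers $m_n$ such that, for large $n$,*
$$\mathbb P(m_n\le X_n\le m_n+r)\ge1-n^{-\delta}.$$

*(b) Along a set of integers $n$ of natural density one, $\max_m\mathbb P(X_n=m)\to1$.*

*(c) For every $r$ and $p$, the $r+1$ values in (a) are all needed when $\mathcal P$ is the class of $r$-colourable graphs.*

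This solves the first problem. For example, the size of the largest $F$-free set is concentrated on $\chi(F)$ values for every graph $F$ with an edge. We get two values for cographs and interval graphs, and three for perfect graphs and chordal graphs.

For cliques we determine the value itself. This requires some definitions. Fix $r\ge2$. Let $Y_s$ be the number of independent $s$-sets in $G$, let $y_s=\mathbb EY_s=\binom nsq^{\binom s2}$, and from now on put
$$k=\max\{s:y_s\ge L^3\}.$$

Let $\mathcal K$ be a finite collection of finite sets, each of size at least two. Let $\pi(\mathcal K)$ be the probability that a $p$-random subset of $\bigcup\mathcal K$ contains no member of $\mathcal K$. The *cost* of $\mathcal K$ is
$$c(\mathcal K)=\frac{2\log\pi(\mathcal K)}{\log q}.$$
Cost is monotone, positive unless $\mathcal K$ is empty, and additive over vertex-disjoint collections. The cost of a graph is the cost of its edge set. The costs of large matchings tend to infinity, and those of large stars tend to $2$. So there is a least $d=d(p)$ such that every graph with $d$ edges costs more than $1$.

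Let $B_1,\dots,B_a$, with $0\le a\le r$, be disjoint $(k+1)$-sets, each spanning at most $rd$ edges of $G$. An *obstruction* is a nonempty clique $K\subseteq\bigcup B_i$ that meets no $B_i$ in exactly one vertex. Its *excess* is
$$\operatorname{ex}(K)=|K|-\#\{i:K\cap B_i\ne\emptyset\}.$$
A *scheme* consists of such sets $B_i$ together with collections of obstructions $\mathcal K_1,\dots,\mathcal K_{r-a}$, such that every obstruction $K$ belongs to at least $\operatorname{ex}(K)$ of the collections. Its two *values* are
$$v^-=a-\sum_l\lfloor c(\mathcal K_l)\rfloor,\qquad v^+=a-\sum_l\max\{\lceil c(\mathcal K_l)\rceil-1,\,0\}.$$
They agree unless some cost is a positive integer. Let $V^\pm$ be the maximum of $v^\pm$ over all schemes in $G$. Then $0\le V^-\le V^+\le r$.

As in [5], let $p_+=(\sqrt5-1)/2$, and let $p_-\approx0.329$ be the root of $q+pq^2=\sqrt q$ in $(0,1)$.

**Theorem 2.** *For every $r\ge2$ and $p\in(0,1)$ there is $\delta>0$ such that the following hold with probability at least $1-n^{-\delta}$. First,*
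$$rk+V^-\le\alpha_{r+1}(G)\le rk+V^+.\tag{2}$$

*(a) We have $V^-=V^+$ unless $p$ lies in a set of algebraic numbers that depends only on $r$ and has no accumulation point in $(0,1)$.*

*(b) Let $e_1\le e_2\le\cdots$ be the numbers of edges spanned by the $(k+1)$-subsets of $[n]$. If $p_-<p<p_+$, then*
$$\alpha_{r+1}(G)=rk+\max\{j\ge0:e_1+\dots+e_j\le r-j\}.$$

*(c) If $p>p_+$, then $\alpha_{r+1}(G)=rk+\min\{r,Y_{k+1}\}$.*

Parts (b) and (c) confirm the two behaviours suggested in [5], and (2) and (a) cover $p<p_-$ apart from the discrete exceptional set. Part (b) is sharper than (1) even at $p=1/2$, since its error is polynomially small. In Section 6 we deduce that (1) holds with error $O(1/\log n)$ for all $p\in(p_-,p_+)$, and that it fails for $p<p_-$ and for $p>p_+$. We do not treat growing $r$.

### Outline of Theorem 1

Suppose that $X_n<m$ with non-negligible probability. Then every weighted second moment argument for $X_n\ge m$ must fail. By duality, we obtain a family of "rare" graphs such that every $\mathcal P$-set of size $m$ contains a rare induced subgraph. Separately, we show that the rare subsets of any $\mathcal P$-set can all be met by $r$ vertices. Together these facts give $X_n<m+r$.

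A weighted count of the same form is used in [1]. The duality is the classical one between energy and potential (compare [4]). Shattering has been used for hereditary properties before, for example in [2].

## 2. Rare sets

In Sections 2 and 3, $\mathcal P$ is fixed with colouring number $r$, and constants may depend on $\mathcal P$ and $p$.

**Lemma 3.** *There is $c_1>0$ with the following property. Let $W_0,\dots,W_r$ be disjoint sets of a sufficiently large size $z$, each carrying an arbitrary fixed graph. Join pairs from different sets independently with probability $p$. Then the resulting graph lies in $\mathcal P$ with probability at most $e^{-c_1z^2}$.*

*Proof.* For each $0\le s\le r+1$, some graph $F_s\notin\mathcal P$ can be partitioned into $s$ cliques and $r+1-s$ independent sets. By adding vertices, we may assume that all these classes have the same size $h$.

By Ramsey's theorem, all but at most $4^h$ vertices of $W_i$ can be split into cliques and independent sets of size $h$. So $W_i$ contains $t=\lfloor z/(3h)\rfloor$ disjoint *blocks* of size $h$ that are either all cliques or all independent.

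A *transversal* picks one block from each $W_i$. Each transversal shares two or more blocks with at most $\binom{r+1}2t^{r-1}$ transversals. So we can greedily find $t^2/\binom{r+1}2$ transversals that pairwise share at most one block. These involve disjoint sets of random pairs. Each of them independently induces the appropriate $F_s$ with probability at least $\min(p,q)^{(r+1)^2h^2}$. ∎

By Lemma 3 and a union bound, there is a constant $C_0$ such that $M=\lceil C_0L\rceil$ satisfies
$$\mathbb P(X_n\ge M)\le n^{-2}.\tag{3}$$

A *family* is an isomorphism-closed set $\mathcal A$ of graphs in $\mathcal P$ with at most $M$ vertices. It may contain the graph with no vertices. Families may depend on $n$, and all our estimates are uniform over them. An *$\mathcal A$-set* is a set $U$ with $G[U]\in\mathcal A$, and $\lambda(\mathcal A)$ is the expected number of $\mathcal A$-sets.

Let $\lambda_F$ be the expected number of sets that induce a copy of $F$. Put $c_2=1/\log(1/\min(p,q))$. If $F$ has $j$ vertices and $1\le j\le c_2L$, then
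$$\lambda_F\ge\binom nje^{-j^2/(2c_2)}\ge(\sqrt n/j)^j\ge n^{j/3}.\tag{4}$$

For a family $\mathcal A$ and a set $I\subseteq[n]$, define
$$a_I=\sum_{U\supseteq I}\mathbb P\big(G[U]\in\mathcal A\;\big|\;G[I]\big).$$
This depends only on the isomorphism type of $G[I]$. We will often use the fact that $G[U]$ and $G[V]$ are conditionally independent given $G[U\cap V]$.

**Lemma 4.** *For every $\eta>0$ there is $\gamma>0$ with the following property. If $\lambda(\mathcal A)\le e^{\gamma L^2}$, then with probability at least $1-n^{-2}$, no $\mathcal P$-set contains $\mathcal A$-sets $U_0,\dots,U_r$ each of which has at least $\eta L$ vertices lying in none of the others.*

*Proof.* Put $\gamma=c_1\eta^2/(4(r+1))$ and $T=e^{2\gamma L^2}$. Call $U$ *tame* if it is an $\mathcal A$-set and $a_I\le T$ for all $I\subseteq U$. Tameness is determined by $G[U]$. Since $\sum_I\mathbb Ea_I\le2^M\lambda(\mathcal A)$, Markov's inequality shows that all $\mathcal A$-sets are tame with probability $1-e^{-\Omega(L^2)}$.

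Fix a set $W$ and condition on $G[W]$. Grouping the sets $U$ by $I=U\cap W$, we see that the conditional expected number of tame sets is at most
$$\sum_{I\subseteq W}a_I\mathbf 1\{a_I\le T\}\le2^{|W|}T.$$
Apply this successively with $W=U_0\cup\dots\cup U_{i-1}$. The expected number of tuples $(U_0,\dots,U_r)$ of tame sets is then at most $(2^{rM}T)^{r+1}$.

For each tuple, there are at most $2^{(r+1)M}$ choices of sets $W_i\subseteq U_i\setminus\bigcup_{j\ne i}U_j$ of size $\lceil\eta L\rceil$. A pair joining two different sets $W_i$ lies in no $U_j$. Such pairs are therefore independent of $G[U_0],\dots,G[U_r]$. By Lemma 3, the expected number of choices for which all $U_i$ are tame and $\bigcup W_i$ is a $\mathcal P$-set is at most
$$\exp\big(O(L)+2(r+1)\gamma L^2-c_1\eta^2L^2\big)=e^{-\Omega(L^2)}.$$
Since $\mathcal P$ is hereditary, the lemma follows. ∎

**Corollary 5.** *Fix $C,\varepsilon>0$. If $\lambda(\mathcal A)\le n^C$, then with probability at least $1-2n^{-2}$, every $\mathcal P$-set contains at most $n^\varepsilon$ $\mathcal A$-sets.*

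*Proof.* Let $D=(r+1)\lceil\eta L\rceil$, with $\eta>0$ so small that $\sum_{i<D}\binom Mi\le n^\varepsilon$. Assume $X_n<M$ and the conclusion of Lemma 4.

The $\mathcal A$-sets inside a $\mathcal P$-set cannot shatter a set $W$ of size $D$. Otherwise we could split $W$ into equal parts $W_0,\dots,W_r$ and choose $U_i$ with $U_i\cap W=W_i$. By the Sauer–Shelah lemma, there are therefore at most $\sum_{i<D}\binom Mi$ of them. ∎

The next lemma shows that intersections of rare sets are rare.

**Lemma 6.** *Let $\mathcal A,\mathcal D$ be families with $\lambda(\mathcal A)\le\Lambda$. Suppose that each graph in $\mathcal A$ has at most $Q$ vertex subsets that induce members of $\mathcal D$. For every $\theta>0$ there is a family $\mathcal B$ with*
$$\lambda(\mathcal B)\le Q^2\Lambda^2/\theta$$
*such that the following holds with probability at least $1-\theta$. Whenever $U,V$ are $\mathcal A$-sets (possibly equal) and $U\cap V$ is a $\mathcal D$-set, $U\cap V$ is a $\mathcal B$-set.*

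*Proof.* Put $a'_I=a_I\mathbf 1\{G[I]\in\mathcal D\}$. Then $\sum_I\mathbb Ea'_I\le Q\Lambda$. Let $\tau=\theta/(Q\Lambda)$, and let $\mathcal B$ consist of the isomorphism types of $G[I]$ for which $a'_I\ge\tau$. Markov's inequality gives $\lambda(\mathcal B)\le Q\Lambda/\tau$, which is the stated bound. By conditional independence, the expected number of pairs $(U,V)$ that violate the conclusion is at most
$$\sum_I\mathbb E\big[(a'_I)^2\mathbf 1\{a'_I<\tau\}\big]\le\tau Q\Lambda=\theta.\qquad∎$$

**Proposition 7.** *There is $\varepsilon\in(0,1/4]$ with the following property. Let $\mathcal R$ be a family of graphs, each with at least one vertex, such that $\lambda(\mathcal R)\le n^\varepsilon$. Then with probability at least $1-n^{-\varepsilon/4}$, every $\mathcal P$-set $S$ has a subset of at most $r$ vertices that meets every $\mathcal R$-set contained in $S$.*

*Proof.* Put $\eta=c_2/(r+1)$. Take $\gamma$ from Lemma 4, decreased if necessary so that $\gamma<\eta/3$. Put $\varepsilon=\min\{1/4,\gamma/(7C_0)\}$.

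*Step 1: pairwise intersections.* Say that $\mathcal B$ *doubles* $\mathcal A$ if, with probability at least $1-2n^{-\varepsilon/3}$, the intersection of any two (possibly equal) $\mathcal A$-sets is a $\mathcal B$-set. Fix $C_1$ such that $4^Mn\le n^{C_1}$, and suppose $\lambda(\mathcal A)\le n^\ell$. We claim:

(i) $\mathcal A$ is doubled by some $\mathcal B$ with $\lambda(\mathcal B)\le n^{2\ell+C_1}$.

(ii) If $\ell$ is a constant, $\mathcal A$ is doubled by some $\mathcal B$ with $\lambda(\mathcal B)\le n^{2\ell+\varepsilon}$.

For (i), apply Lemma 6 with $\mathcal D$ the largest family, $Q=2^M$ and $\theta=1/n$.

For (ii), let $\mathcal D$ be the family just constructed in (i), so that $\lambda(\mathcal D)\le n^{O(1)}$. Let $\mathcal A'$ consist of the members of $\mathcal A$ that have at most $Q=n^{\varepsilon/3}$ subsets inducing members of $\mathcal D$. By Corollary 5, every $\mathcal A$-set is an $\mathcal A'$-set with probability at least $1-2n^{-2}$. Now apply Lemma 6 to $\mathcal A'$ and $\mathcal D$ with $\theta=n^{-\varepsilon/3}$. The total failure probability is at most $n^{-1}+2n^{-2}+n^{-\varepsilon/3}\le2n^{-\varepsilon/3}$.

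*Step 2: all intersections.* Fix a constant $s_0$ with $C_12^{-s_0}\le\varepsilon$. Starting from $\mathcal A_0=\mathcal R$, let $\mathcal A_{s+1}$ double $\mathcal A_s$, using (ii) for $s<s_0$ and (i) afterwards. Then $\lambda(\mathcal A_s)\le n^{\ell_s}$, where
$$2^{-s}\ell_s\le\varepsilon+\varepsilon\sum_{i\ge0}2^{-i-1}+C_1\sum_{i\ge s_0}2^{-i-1}\le3\varepsilon.$$
Take $s=\lceil\log_2M\rceil$ and $\mathcal C=\mathcal A_s$. Then
$$\lambda(\mathcal C)\le e^{6\varepsilon ML}\le e^{\gamma L^2}.$$

Since $\mathcal R$-sets have at most $M$ vertices, any nonempty intersection of $\mathcal R$-sets is an intersection of at most $M\le2^s$ of them. So with probability at least $1-2sn^{-\varepsilon/3}-n^{-2}\ge1-n^{-\varepsilon/4}$, every such intersection is a $\mathcal C$-set, and the conclusion of Lemma 4 holds for $\mathcal C$. Assume both.

*Step 3: choosing the vertices.* Call a set *large* if it has more than $c_2L$ vertices. By (4), every $\mathcal R$-set is large. By (4) and $\gamma<\eta/3$, every $\mathcal C$-set either is large or has fewer than $\eta L$ vertices.

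Fix a $\mathcal P$-set $S$. Among the large sets that are intersections of one or more $\mathcal R$-sets contained in $S$, call the inclusion-minimal ones *atoms*. Every $\mathcal R$-set in $S$ contains an atom. By minimality, two distinct atoms share fewer than $\eta L$ vertices.

If there were $r+1$ atoms, each would have more than $c_2L-r\eta L=\eta L$ vertices outside the other $r$. This contradicts Lemma 4. So there are at most $r$ atoms, and we take one vertex from each. ∎

## 3. Proof of Theorem 1(a) and (b)

Let $\operatorname{ind}(F,H)$ be the number of vertex subsets of $H$ that induce a copy of $F$. Given $m\ge1$, sums over $F$ run over the isomorphism types in $\mathcal P$ with between $1$ and $m$ vertices. An *$m$-cover* is a function $g\ge0$ on these types such that
$$\sum_Fg(F)\operatorname{ind}(F,H)\ge1\quad\text{for every $m$-vertex }H\in\mathcal P.$$
Put $\|g\|_n^2=\sum_F\lambda_Fg(F)^2$.

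**Lemma 8.** *If $1\le m\le n$ and $\mathbb P(X_n<m)>0$, there is an $m$-cover with $\|g\|_n^2\le1/\mathbb P(X_n<m)$.*

*Proof.* Let $\nu$ be a probability distribution on the $m$-vertex isomorphism types in $\mathcal P$, extended by zero to other types. Define
$$f_\nu(F)=\sum_H\nu(H)\operatorname{ind}(F,H),\qquad\mathcal E(\nu)=\sum_F\frac{f_\nu(F)^2}{\lambda_F}.$$
For each $m$-set $S$, put $z_S=\nu(G[S])/\lambda_{G[S]}$, and let $Z=\sum_Sz_S$. Then $\mathbb EZ=1$, and $Z=0$ whenever $X_n<m$.

The quantity $b_I=\sum_{S\supseteq I}\mathbb E[z_S\mid G[I]]$ is a function $b(G[I])$ of the isomorphism type of $G[I]$. We have $b_\emptyset=1$ and
$$\lambda_Fb(F)=\mathbb E\sum_Sz_S\operatorname{ind}(F,G[S])=f_\nu(F).$$
Grouping pairs of $m$-sets by their intersection and using conditional independence gives
$$\mathbb EZ^2\le\sum_I\mathbb Eb_I^2=1+\mathcal E(\nu).$$
By Chebyshev's inequality, $\mathcal E(\nu)\ge\mathbb P(X_n<m)$ for every $\nu$.

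Now let $\nu$ minimise $\mathcal E$. The derivative of $\mathcal E$ from $\nu$ towards the point mass at any $m$-vertex $H\in\mathcal P$ is nonnegative. That is,
$$\sum_F\frac{f_\nu(F)}{\lambda_F}\big(\operatorname{ind}(F,H)-f_\nu(F)\big)\ge0.$$
Hence $g(F)=f_\nu(F)/(\lambda_F\mathcal E(\nu))$ is an $m$-cover, and $\|g\|_n^2=1/\mathcal E(\nu)$. ∎

**Lemma 9.** *Fix $\delta>0$. Let $m\le M$, and let $g$ be an $m$-cover with $\|g\|_n^2\le n^\delta$. Then $\mathcal R=\{F:g(F)\ge n^{-\delta}/2\}$ satisfies $\lambda(\mathcal R)\le4n^{3\delta}$. Moreover, with probability at least $1-2n^{-2}$, every $\mathcal P$-set of size $m$ contains an $\mathcal R$-set.*

*Proof.* The bound on $\lambda(\mathcal R)$ is immediate. Similarly, $\mathcal A=\{F:g(F)\ge2^{-M-1}\}$ has $\lambda(\mathcal A)\le4^{M+1}n^\delta=n^{O(1)}$. By Corollary 5, we may assume that every $\mathcal P$-set contains at most $n^\delta$ $\mathcal A$-sets.

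If $S$ is a $\mathcal P$-set of size $m$, then $\sum_{\emptyset\ne U\subseteq S}g(G[U])\ge1$. The subsets that are not $\mathcal A$-sets contribute at most $1/2$. So one of the at most $n^\delta$ remaining terms is at least $n^{-\delta}/2$. ∎

**Proof of (a).** Let $\delta_0=\varepsilon/4$, with $\varepsilon$ from Proposition 7. We claim that
$$\text{if some $m$-cover has }\|g\|_n^2\le n^{\delta_0},\text{ then }\mathbb P(X_n\ge m+r)\le2n^{-\delta_0}.\tag{5}$$
For $m>M$, this follows from (3). Otherwise, Lemma 9 gives a family $\mathcal R$ to which Proposition 7 applies. When the conclusions of both hold, there is no $\mathcal P$-set of size $m+r$. Indeed, deleting $r$ suitable vertices from such a set would leave a $\mathcal P$-set of size $m$ that contains no $\mathcal R$-set. This proves (5).

Let $m_n$ be the largest $m$ with $\mathbb P(X_n<m)\le n^{-\delta_0}$. Lemma 8 and (5), applied with $m=m_n+1$, give $\mathbb P(X_n>m_n+r)\le2n^{-\delta_0}$. So (a) holds with $\delta=\delta_0/2$. ∎

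**Proof of (b).** For $n\le N$, regard $G(n,p)$ as the subgraph of $G(N,p)$ induced by $[n]$. Let $\operatorname{med}(n)$ be the largest $m$ with $\mathbb P(X_n\ge m)\ge1/2$. This is nondecreasing in $n$.

Fix $\kappa\in(0,1/4)$ and put $\delta=\min\{c_2\kappa,1/3\}/5$. We claim that for large $N$, all $n\le(1-\kappa)N$ and all $m$,
$$\mathbb P(X_N<m)\le N^{-\delta}\quad\text{or}\quad\mathbb P(X_n\ge m)\le N^{-\delta}.\tag{6}$$
By (3), we may assume $1\le m\le M(N)$. If the first alternative fails, apply Lemmas 8 and 9 in $G(N,p)$. By (4), all members of the resulting family $\mathcal R$ have more than $c_2\log N$ vertices. Counting the $\mathcal R$-sets inside $[n]$ gives
$$\mathbb P(X_n\ge m)\le4N^{3\delta}(1-\kappa)^{c_2\log N}+2N^{-2}\le N^{-\delta},$$
which proves (6). Two applications of (6) show that $\mathbb P(X_n=\operatorname{med}(n))\ge1-2n^{-\delta}$ whenever $n$ is large and
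$$\operatorname{med}(\lfloor(1-\kappa)n\rfloor)=\operatorname{med}(\lceil n/(1-\kappa)\rceil).\tag{7}$$

It remains to bound the number of jumps of the median. By Lemma 8, there is a $(\operatorname{med}(N)+1)$-cover $g$ with $\|g\|_N^2\le2$. For a sufficiently small constant $\kappa_0>0$ and $N\le N'\le(1+\kappa_0)N$,
$$\|g\|_{N'}^2\le2(1+2\kappa_0)^{M(N)}\le N^{\delta_0}.$$
So (5) gives $\operatorname{med}(N')\le\operatorname{med}(N)+r$. The number of jumps of the median in $[N/2,4N]$ is therefore bounded independently of $N$ and $\kappa$. Hence (7) fails for only $O(\kappa N)$ integers $n\in[N,2N]$.

Since $\kappa$ is arbitrary, for each $\zeta>0$ the set of $n$ with $\mathbb P(X_n=\operatorname{med}(n))<1-\zeta$ has density zero. Letting $\zeta$ tend to zero sufficiently slowly proves (b). ∎

## 4. The lower bound in Theorem 2, and Theorem 1(c)

Auxiliary constants are chosen afresh from here on. We have $k\sim2\log_{1/q}n$, so $q^k=n^{-2+o(1)}$. The ratio $y_{s+1}/y_s=q^s(n-s)/(s+1)$ decreases with $s$, and it equals $n^{-1+o(1)}$ for $s=k+O(1)$. Thus, for each fixed integer $t$ and each collection $\mathcal K$ on a bounded number of vertices,
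$$y_{k+1-t}=y_{k+1}n^{t+o(1)}\le n^{t+o(1)},\qquad\pi(\mathcal K)^{k+o(k)}=n^{-c(\mathcal K)+o(1)}.\tag{8}$$

Put $w=2r^2d$. The obstructions of a scheme together involve at most $w$ vertices. Collections on at most $w$ vertices have only finitely many possible costs.

**Lemma 10.** *Let $N=\Theta(n)$, $s=k+O(1)$ and $y=\binom Nsq^{\binom s2}$. The expected number $\Delta$ of ordered pairs of distinct intersecting independent $s$-sets in $G(N,p)$ is at most $n^{-1/3}(y+y^2)$.*

*Proof.* Intersections of size $i$ contribute $y\binom si\binom{N-s}{s-i}q^{\binom s2-\binom i2}$. For $1\le i\le s/2$, this is at most
$$y^2\big(s^2q^{-i/2}/N\big)^i\le y^2n^{-(1/2-o(1))i}.$$
For $s/2<i<s$, it is at most
$$y\big(sNq^{(s+i-1)/2}\big)^{s-i}\le y\,n^{-(1/2-o(1))(s-i)}.$$
Summing over $i$ proves the lemma. ∎

Allowing at most $rd$ edges in each set multiplies this bound by $k^{O(1)}$. Since $y_{k+1}<L^3$, we obtain the following.

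**(D)** The expected number of ordered pairs of distinct intersecting $(k+1)$-sets, each spanning at most $rd$ edges, is at most $n^{-1/4}$.

Fix $\eta>0$ such that $2\eta\le1+\lfloor c(\mathcal K)\rfloor-c(\mathcal K)$ for every collection $\mathcal K$ on at most $w$ vertices.

**Lemma 11.** *With probability at least $1-1/n$, the following holds for every set $T$ with $|T|\le r(k+1)$ and every collection $\mathcal K$ on at most $w$ vertices of $T$. If $\mathcal K=\emptyset$ or $y_{k+1}\ge n^{-\eta}$, then there is an independent set of size $k-\lfloor c(\mathcal K)\rfloor$, disjoint from $T$, in which no member of $\mathcal K$ has a common neighbour.*

*Proof.* Fix $T$ and $\mathcal K$, and write $\pi=\pi(\mathcal K)$ and $s=k-\lfloor c(\mathcal K)\rfloor$. Expose the pairs that meet $T$. Call a vertex outside $T$ *eligible* if its neighbourhood contains no member of $\mathcal K$. With probability $1-e^{-\Omega(n^{1/3})}$, there are $N=\pi n+O(n^{2/3})$ eligible vertices. The graph they induce is distributed as $G(N,p)$.

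Its expected number of independent $s$-sets is $y=(1+o(1))\pi^sy_s$. If $\mathcal K=\emptyset$, then $y\ge L^3/2$. If $y_{k+1}\ge n^{-\eta}$, then (8) gives $y\ge n^{\eta-o(1)}$. By Janson's inequality [9] and Lemma 10, the probability that there is no such set is at most
$$\exp\big(-y^2/(y+\Delta)\big)\le e^{-L^3/8}.$$
There are only $e^{O(L^2)}$ choices of $T$ and $\mathcal K$. ∎

**The lower bound in (2).** If $y_{k+1}<n^{-\eta}$, then with probability at least $1-n^{-\eta+o(1)}$ no $(k+1)$-set spans at most $rd$ edges. In that case the only scheme has $a=0$ and empty collections. So we may assume that Lemma 11 applies to every collection of every scheme.

Given a scheme, use Lemma 11 to choose independent sets $A_1,\dots,A_{r-a}$ for $\mathcal K_1,\dots,\mathcal K_{r-a}$, disjoint from each other and from the $B_i$. The union of all these sets has $rk+v^-$ vertices.

Let $K'$ be a clique in this union, and let $K$ be the union of those sets $K'\cap B_i$ that have at least two vertices. If $K=\emptyset$, then $|K'|\le r$. Otherwise $K$ is an obstruction. Then $K'$ has at most $a+\operatorname{ex}(K)$ vertices in $\bigcup B_i$, and it misses at least $\operatorname{ex}(K)$ of the $A_l$. Again $|K'|\le r$. ∎

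**Proof of Theorem 1(c).** The class of $r$-colourable graphs has colouring number $r$. Statement (D) and Lemma 11 also hold for $r=1$. With high probability there is no independent $(k+2)$-set, so (D) and Lemma 11 give
$$X_n=rk+\min\{r,Y_{k+1}\}.$$
Increasing $n$ by one multiplies $\binom n{k+1}$ by $1+o(1)$, so there is a sequence of $n$ along which $y_{k+1}\to1$. Along it, $Y_{k+1}$ converges in distribution to a Poisson variable of mean one. This is classical, and it also follows from Lemma 10 by the Chen–Stein method [9]. Hence each of $rk,\dots,rk+r$ has probability bounded away from zero. ∎

## 5. The upper bound in Theorem 2

We discard a bounded number of events, each of probability $n^{-\Omega(1)}$. We then show that if $S$ is $K_{r+1}$-free and $|S|=rk+j$ with $1\le j\le r+1$, then $j\le V^+$. Since $V^+\le r$, this suffices.

Steps 1–3 adapt the classical stability argument for $K_{r+1}$-free graphs [10]. Our notion of blocking extends the "weak covering" of [5] from edges to cliques.

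**Step 1: an approximate partition.** We use the following standard consequence of the container theorem [3, 12], the removal lemma and the Erdős–Simonovits stability theorem.

> For every $\varepsilon>0$ there is $\zeta>0$ such that, for large $m$, there is a collection of $2^{o(m^2)}$ graphs on $[m]$ with two properties. Every $K_{r+1}$-free graph on $[m]$ is a subgraph of one of them. Each of them either becomes $r$-partite after deleting at most $\varepsilon m^2$ edges, or has at most $(1-1/r)m^2/2-\zeta m^2$ edges.

Let $m=rk+O(1)$. The expected number of $m$-sets whose graph lies in a container of the second kind is at most
$$n^m2^{o(m^2)}q^{m^2/(2r)+\zeta m^2-m/2}=e^{-\Omega(k^2)}.$$
So there is $\varepsilon(n)\to0$ such that, with probability at least $1-1/n$, every $S$ under consideration has a partition into $r$ parts with at most $\varepsilon(n)k^2$ edges inside the parts. Choose a partition $A_1,\dots,A_r$ of $S$ that minimises the number of such edges.

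Call a set *sparse* if it spans at most $\varepsilon(n)k^2$ edges. For $s=O(k)$, the expected number of sparse $s$-sets is at most $q^{s(s-k)/2}e^{o(k^2)}$. So for some $\sigma(n)\to0$, we may assume that no sparse set has more than $(1+\sigma)k$ vertices. Every part then has size between $(1-r\sigma)k$ and $(1+\sigma)k$. The expected number of $r$-tuples of disjoint sparse sets with sizes in this range is at most $e^{o(k^2)}$.

**Step 2: blocking.** By the greedy packing argument of Lemma 3, $r$ given disjoint sets of size $z$ contain no $K_r$ with one vertex in each set with probability $e^{-\Omega(z^2)}$. Let $\gamma=\gamma(n)$ tend to zero sufficiently slowly. Take a union bound over the tuples from Step 1 and the $2^{O(k)}$ choices of their subsets. We may then assume:

**(R)** Any subsets $A'_i\subseteq A_i$ ($1\le i\le r$) of size at least $\gamma k$ contain a $K_r$ with one vertex in each.

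Suppose a vertex has at least $\gamma k$ neighbours in its own part. By minimality of the partition, it has at least $\gamma k$ neighbours in every part, and (R) gives a $K_{r+1}$. So every part has maximum degree below $\gamma k$.

Say that a set $A$ *blocks* a set $K$ disjoint from it if $K$ has fewer than $\gamma k$ common neighbours in $A$. If a clique $K\subseteq S$ meets $t$ parts and is blocked by exactly $u$ others, then (R) extends it to a clique of size $|K|+r-t-u$. Therefore:

**(B)** A clique $K\subseteq S$ that meets exactly $t$ parts is blocked by at least $|K|-t$ other parts.

Now fix a set $A$ of size $k+o(k)$ and a collection $\mathcal K$ on at most $w$ vertices outside $A$. If $A$ blocks every member of $\mathcal K$, then all but at most $2^w\gamma k=o(k)$ vertices of $A$ have neighbourhoods that contain no member of $\mathcal K$. By (8),
$$\mathbb P(A\text{ blocks every member of }\mathcal K)\le n^{-c(\mathcal K)+o(1)}.\tag{9}$$

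**Step 3: the parts have bounded matching number.** Let $s=k+o(k)$ and $\nu\ge1$. Consider graphs on $s$ labelled vertices with maximum degree below $\gamma k$ and matching number at most $\nu$. Each has a vertex cover of size at most $2\nu$, so their number is at most
$$\Big(s\sum_{i<\gamma k}\binom si\Big)^{2\nu}.$$
Each occurs with probability at most $q^{\binom s2-2\nu\gamma k}$. Hence, uniformly in $\nu$, the expected number of $s$-sets that induce such a graph is at most
$$y_s\,n^{o(1)\nu}.\tag{10}$$

The sequence $y_s$ is log-concave, and $y_{k+1}<y_k$. Since $\sum|A_i|\ge rk$, it follows that $\prod_iy_{|A_i|}\le y_k^r\le n^{r+o(1)}$.

Suppose that the largest matching number of a part is $\nu$. Condition on the graphs inside the parts, and fix a matching of size $\nu$ in one part. By (B), each of its edges must be blocked by another part. These $\nu$ events depend on disjoint sets of pairs, so they are independent. By (9) and (10), the expected number of such partitioned sets is at most
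$$n^{r+o(1)-(c(K_2)-o(1))\nu}.$$
For a suitable constant $\nu_0$, the sum of this over $\nu>\nu_0$ is at most $1/n$.

We may therefore assume that every part is *light*, meaning that it has maximum degree below $\gamma k$ and matching number at most $\nu_0$. By (8) and (10), for fixed $t$ the expected number of light $(k+1-t)$-sets is at most $n^{t+o(1)}$. Taking $t=-1$, we may assume that there is no light $(k+2)$-set. Subsets of light sets are light, so
$$|A_i|=k+1-t_i,\qquad t_i\ge0,\qquad\sum_it_i=r-j.$$

**Step 4: how much a part can block.** We may assume the following.

**(C)** Let $A$ be a light $(k+1-t)$-set, with $0\le t<r$. Take at most $r$ light $(k+1)$-sets, disjoint from each other and from $A$. If $\mathcal K$ is a collection on at most $w$ of their vertices, and $A$ blocks every member of $\mathcal K$, then $c(\mathcal K)\le t$.

Indeed, the expected number of choices of the light sets is at most $n^{t+o(1)}$, and there are $k^{O(1)}$ choices of $\mathcal K$. Blocking is independent of the graphs inside the sets. Only finitely many costs occur, so (9) bounds the expected number of violations by $n^{-\Omega(1)}$.

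**Step 5: extracting a scheme.** Call a part *big* if $t_i=0$, and *small* otherwise. Call a big part *heavy* if it spans more than $rd$ edges. Let $h$ be the number of heavy parts, and let $B_1,\dots,B_a$ be the other big parts.

By (C) with $t=0$, a big part blocks no set of between $2$ and $w$ vertices taken from other big parts. So by (B), every edge in a heavy part is blocked by a small part. In particular, for each heavy part some small part blocks $d$ of its edges. Assign the heavy part to one such small part.

For a small part $A_l$, let $h_l$ be the number of heavy parts assigned to it. Let $\mathcal K_l$ consist of the obstructions of $B_1,\dots,B_a$ that $A_l$ blocks. By (B), these $r-a-h$ collections, together with $h$ empty collections, form a scheme.

Any $d$ edges cost more than $1$. So (C) and the additivity of cost give
$$t_l\ge c(\mathcal K_l)+h_l,$$
with strict inequality if $h_l\ge1$. Also $t_l\ge1$. In all cases, $t_l-h_l$ is a positive integer that is at least $c(\mathcal K_l)$. Therefore
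$$v^+\ge a-\sum_{A_l\text{ small}}(t_l-h_l-1)=a-(r-j)+h+(r-a-h)=j.$$
This completes the proof of (2). ∎

## 6. Evaluating the schemes

**Proof of Theorem 2(a).** Suppose $V^+>V^-$. Then some scheme has $v^+\ge1$ and $v^+>v^-$. One of its collections must have an integer cost $t$ with $1\le t\le r$, so
$$\pi(\mathcal K)^2=(1-p)^t.$$
Both sides are integer polynomials in $p$. All members of $\mathcal K$ have at least two vertices, so the left side has no linear term, while the right side does. The equation therefore has finitely many roots, all algebraic.

By continuity of costs, $d(p)$ is locally bounded. So only finitely many such equations arise on each compact subinterval of $(0,1)$. ∎

For (b) and (c), we use (D) to assume that the $(k+1)$-sets with at most $rd$ edges are pairwise disjoint. For a scheme, write $\rho_l=\max\{\lceil c(\mathcal K_l)\rceil-1,0\}$. Then $c(\mathcal K_l)\le\rho_l+1$ and $v^+=a-\sum\rho_l$. Each edge inside a set $B_i$ is an obstruction of excess one, so it belongs to some $\mathcal K_l$.

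Let $P_3$ be the path with two edges. We have $\pi(K_2)=1-p^2$ and $\pi(P_3)=q+pq^2$. It follows that $c(K_2)-1$ has the sign of $p-p_+$. Similarly, $c(P_3)-1$ has the sign of $p-p_-$. To see this, note that $\log(\pi(P_3)^2/q)=\log(q(1+pq)^2)$ is strictly concave in $p$, and vanishes at $0$ with positive derivative.

**Proof of Theorem 2(c).** Here $c(K_2)>1$. Given a scheme, pick an edge in each $B_i$ that is not independent, and assign it to a collection containing it. A collection that receives $u\ge1$ of these disjoint edges costs more than $u$, so it has $\rho_l\ge u$. Hence $v^+$ is at most the number of independent $B_i$, and $V^+\le\min\{r,Y_{k+1}\}$.

Conversely, independent $(k+1)$-sets with empty collections give $V^-\ge\min\{r,Y_{k+1}\}$. ∎

**Proof of Theorem 2(b).** Let $J$ be the maximum in the statement. We have $\pi(P_3)=1-2p^2+p^3\ge\pi(K_2)^2$, so $2c(K_2)\ge c(P_3)>1$. Thus $1/2<c(K_2)<1$, and every graph with at least two edges costs more than $1$.

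For the lower bound, take $J$ sets of size $k+1$ that span at most $r-J$ edges in total. For each of these edges, form the collection of all obstructions that contain it. This collection has cost $c(K_2)<1$. Add empty collections to make $r-J$ in all. An obstruction $K$ belongs to $\sum_i\binom{|K\cap B_i|}2\ge\operatorname{ex}(K)$ collections. So we have a scheme, and $V^-\ge J$.

For the upper bound, take a scheme with $v^+=j\ge1$. Let $x_l$ be the number of sets $B_i$ with at least two edges in $\mathcal K_l$, and let $u_l$ be the number with exactly one. The cost bounds give $x_l+u_l/2<\rho_l+1$. Hence
$$2x_l+u_l\le2\rho_l+1,\qquad x_l\le\rho_l.$$
For each $l$, discard the $x_l$ sets of the first kind and $\min\{u_l,\rho_l-x_l\}$ sets of the second kind. At most $\max\{0,u_l+x_l-\rho_l\}\le\rho_l+1$ edges of the remaining sets belong to $\mathcal K_l$.

At least $a-\sum\rho_l=j$ sets remain, and in total they span at most $\sum_l(\rho_l+1)=r-j$ edges. So $j\le J$, and $V^+\le J$. ∎

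Finally, we compare Theorem 2 with (1).

**Corollary 12.** *Fix $r\ge2$ and $1\le j\le r$. If $p_-<p<p_+$, the events $\{\alpha_{r+1}(G)\ge rk+j\}$ and $\{Z_{\mu_j}\ge\xi_j\}$ differ with probability $O(1/\log n)$. If $p<p_-$ or $p>p_+$, then for $j=1$ their probabilities differ by $1-o(1)$ along a sequence of $n$.*

*Proof.* For $i\le r$, we have $\mathbb EZ_i=\Theta(L^{2i}y_{k+1})$, and (D) gives $\operatorname{Var}Z_i\le\mathbb EZ_i+n^{-1/4}$.

Let $p_-<p<p_+$, and write $\mu=\mu_j$. By Theorem 2(b), it suffices to compare the events $e_1+\dots+e_j\le r-j$ and $Z_\mu\ge\xi_j$. Note that $j\mu\le r-j<j(\mu+1)$ and $1\le\xi_j\le j$. By the inequalities of Markov and Chebyshev, the conclusion in each of the following cases holds with probability $1-O(1/L)$.

- If $\mathbb EZ_\mu\le1/L$, then $e_1>\mu$, and both events fail.
- If $\mathbb EZ_\mu\ge L$, then $Z_\mu\ge j$, and both events hold.
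- Otherwise, $e_1\ge\mu$ and $Z_{\mu+1}\ge j$. Then $e_1+\dots+e_j=j(\mu+1)-\min\{j,Z_\mu\}$, which is at most $r-j$ exactly when $Z_\mu\ge\xi_j$.

For the last statement, recall that $\mu_1=r-1$ and $\xi_1=1$.

If $p>p_+$, choose $n$ so that $y_{k+1}\sim1/k$. With high probability $Z_{r-1}\ge1$, while Theorem 2(c) gives $\alpha_{r+1}(G)=rk$.

If $p<p_-$, choose $n$ so that $y_{k+1}\sim k^{-2r+3/2}$. With high probability $Z_{r-1}=0$. Consider the $(k+1)$-sets whose edges form a $P_3$ together with $r-2$ isolated edges. Their expected number is $\Theta(k^{2r-1}y_{k+1})\to\infty$, so by (D) and Chebyshev's inequality one exists with high probability. Taking each of its $r-1$ nontrivial components as a collection gives a scheme with $v^-=1$. Hence $\alpha_{r+1}(G)\ge rk+1$ with high probability. ∎
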